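\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\PP}{\mathscr{P}}
\newcommand{\XX}{\mathscr{X}}
\newcommand{\YY}{\mathscr{Y}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\cores}{cor}

\begin{document}

\title[Reduced norms over $p$-adic curves]
{A short proof of the local-global principle for reduced norms over
function fields of $p$-adic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


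\begin{abstract}
Let $F$ be a function field in one variable over a local field of residue
characteristic $p$, and let $D$ be a central simple $F$-algebra whose period $n$
is prime to $p$. Parimala, Preeti and Suresh proved that every $\lambda\in F^*$
with $D\cdot(\lambda)=0$ in $H^3(F,\mu_n^{\otimes 2})$ is a reduced norm from $D$.
We give a short proof, which uses neither patching nor induction on the index.
The Chinese remainder theorem produces a monic polynomial with constant term
$\lambda$, up to a reduced norm, each root of which generates a splitting field
of $D$. The Hasse principle for $SL_1(D)$ follows directly.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a nonarchimedean local field of residue characteristic $p$ and let $F$
be the function field of a curve over $K$. For $p$-adic $K$, Colliot-Th\'el\`ene,
Parimala and Suresh (\cite{CTPS}) conjectured that a torsor under a semisimple
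simply connected $F$-group is trivial as soon as it is trivial over the completion
of $F$ at each discrete valuation. For the group $SL_1(D)$ this is a statement
about reduced norms. When the index of $D$ is square free, it is a consequence of
theorems of Merkurjev--Suslin (\cite{MS}) and Kato (\cite{Ka}). The case of an
arbitrary index prime to $p$ is due to Parimala, Preeti and Suresh (\cite{PPS}).
The purpose of this note is to give a short proof of their theorem
(cf.\ \ref{main}).

\begin{theorem}
\label{intro_thm}
Let $K$ and $F$ be as above. Let $\alpha\in H^2(F,\mu_n)$ be the class of a central
simple $F$-algebra $D$ whose period $n$ is prime to $p$. Then every
$\lambda\in F^*$ satisfying $\alpha\cdot(\lambda)=0$ in $H^3(F,\mu_n^{\otimes2})$
lies in $\Nrd(D^*)$.
\end{theorem}

The proof uses only the vanishing of finitely many residues of
$\alpha\cdot(\lambda)$. It therefore also gives the local-global principle of
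(\cite{PPS}), with no appeal to Kato's Hasse principle for $H^3$
(cf.\ \ref{main_cor}).

\begin{theorem}
\label{intro_cor}
Let $F$ and $D$ be as in (\ref{intro_thm}). An element of $F^*$ lies in $\Nrd(D^*)$
if it lies in $\Nrd((D\otimes F_\nu)^*)$ for every divisorial discrete valuation
$\nu$ of $F$.
\end{theorem}

The proof in (\cite{PPS}) lowers the index of $D$ by one prime factor at a time.
Each step classifies the components of the special fibre of a model into types,
blows up to exclude certain configurations, builds extensions at all points of the
special fibre, and patches them. More recently Suresh (\cite[Theorem 1.1]{Su})
extended (\ref{intro_cor}) to residue fields of cohomological dimension at most
$1$, using patching and $R$-equivalence; see also (\cite{GP}). To reach
(\ref{intro_thm}) by that route one needs in addition its analogue over the
completions $F_\nu$ (\cite[\S4]{PPS}; see also \cite{HW}). None of these results
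is used below.

The argument runs as follows. Take a regular model $\XX$ of $F$ on which the special
fibre, the ramification of $\alpha$ and the divisor of $\lambda$ form a normal
crossing divisor $\Sigma$. After multiplying $\lambda$ by a constant which is a
reduced norm, we may assume that $\lambda$ vanishes along each component of the
special fibre. For a sufficiently divisible $N$, we consider polynomials
$$
f(x)=x^N+c_1x^{N-1}+\cdots+c_{N-1}x+\lambda
$$
such that all the functions $c_i^N/\lambda^i$ are regular on an open subset $U$ of
$\XX$. At a nonsingular point of $\Sigma$ in $U$, the roots of any such $f$ are
ramified enough to split $\alpha$ locally. At each of the finitely many nodes of
$\Sigma$, the hypothesis on $\alpha\cdot(\lambda)$ gives the same conclusion,
provided each $c_i$ satisfies one congruence. We can take $U$ affine while omitting
only closed points at which $\alpha$ is already locally trivial, and then the
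congruences can be solved. Since the Brauer group of a regular model is zero, every
root of $f$ generates a splitting field of $D$. Hence $\lambda=f(0)$ is a product of
norms from splitting fields.

Several ingredients are borrowed. Fixing the constant term of a polynomial and
approximating the other coefficients is the classical way to prove the
Hasse--Schilling norm theorem (cf.\ \cite[\S33]{Re}). In (\cite[Lemma 3.1]{PPS}) this
is done over the global residue fields, with poles allowed at one split place.
Splitting an algebra over $F$ by splitting its ramification is Saltman's method
(\cite{Sa}), and (\ref{structure}) is a form of his local structure theorem. The
statement (\ref{cyclic}) and the use of corestriction in (\ref{node}) have close
counterparts in (\cite[Lemma 6.1, Proposition 4.6]{PPS}), and (\ref{roots}) is the
familiar computation with a Newton polygon of one slope. What is added here is the
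observation that the polynomial can be chosen over $F$ itself, in one step: if its
degree is large and its Newton polygons have one slope, only finitely many
congruences remain to be imposed.

The note is organized as follows. In \S\ref{prelim} we list the classical facts that
we use. In \S\ref{sec_cyclic} and \S\ref{sec_split} we work over a complete two
dimensional regular local ring and find the congruences. In \S\ref{sec_models} we
pass from closed points to the function field. The polynomial $f$ is chosen in
\S\ref{sec_choice}, and the two theorems are deduced in \S\ref{sec_main}.

\section{Preliminaries}
\label{prelim}

General references for this section are (\cite{GS}) and (\cite[Part I, \S\S7--8]{GMS}).
Let $E$ be a field in which $n$ is invertible. We identify $H^2(E,\mu_n)$ with the
$n$-torsion of $\Br(E)$. For $\chi\in H^1(E,\Z/n\Z)$ and $a\in E^*$, put
$(\chi,a)=\chi\cdot(a)\in H^2(E,\mu_n)$. Recall that $(a)\cdot(-a)=0$.

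Suppose that $e$ divides $n$ and that a primitive $e^{\rm th}$ root of unity in $E$
has been fixed. We write $\chi_a\in H^1(E,\Z/e\Z)\subseteq H^1(E,\Z/n\Z)$ for the
Kummer character of $\sqrt[e]{a}$, and $(a,b)_e=(\chi_a,b)$. This symbol is
bimultiplicative and skew-symmetric, and $(a,a)_e=(-1,a)_e$.

Let $\nu$ be a discrete valuation of $E$ with $n$ invertible in the residue field,
and let $\partial_\nu$ be the residue map. Residues commute with restriction to an
extension of ramification index $1$. They commute with corestriction from a finite
separable extension to which $\nu$ extends uniquely. If $\chi$ is unramified at
$\nu$ and a bar denotes reduction, then
\begin{equation}
\label{residues}
\partial_\nu(\chi,a)=\nu(a)\overline{\chi},\qquad
\partial_\nu\big((\chi,a)\cdot(b)\big)=\pm(\overline{\chi},\overline{c}),
\quad\text{where } c=(-1)^{\nu(a)\nu(b)}\frac{a^{\nu(b)}}{b^{\nu(a)}}.
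\end{equation}

\begin{fact}[{\cite[\S2.6]{GS}}]
\label{norms}
Let $D$ be a central simple $E$-algebra with class $\alpha\in H^2(E,\mu_n)$. The
group $\Nrd(D^*)$ is generated by the groups $N_{L/E}(L^*)$, where $L$ runs over the
finite extensions of $E$ which split $D$. By the projection formula,
$\alpha\cdot(\lambda)=0$ for $\lambda\in\Nrd(D^*)$.
\end{fact}

\begin{fact}[{\cite[Ch.~XI, \S2 and Ch.~XIII, \S3]{Se}}]
\label{cores}
For a finite separable extension of nonarchimedean local fields, corestriction is
injective on Brauer groups.
\end{fact}

\begin{fact}[{Chebotarev, \cite[Theorem 6.3.1]{FJ}}]
\label{cheb}
In a cyclic extension of global fields, infinitely many places split completely.
If all but finitely many do, then the extension is trivial.
\end{fact}

\begin{fact}[{Purity, \cite[II, \S2]{Gr}}]
\label{purity}
Let $S$ be a regular integral noetherian scheme of dimension at most $2$ on which
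$n$ is invertible, and let $E$ be its function field. A class in $H^2(E,\mu_n)$
comes from $\Br(S)$ if and only if its residue at every codimension one point of $S$
is zero.
\end{fact}

\begin{fact}[{Residues form a complex, \cite[Proposition 1.7]{Ka}}]
\label{complex}
Let $A$ be a complete regular local ring of dimension $2$ with maximal ideal
$(\pi,\delta)$ and field of fractions $E$, and let $n\in A^*$. If
$\beta\in H^2(E,\mu_n)$ is unramified at all height one primes other than $(\pi)$,
then the character $\partial_\pi(\beta)$ is unramified on the discrete valuation
ring $A/(\pi)$.
\end{fact}

Let $K$ be a nonarchimedean local field with ring of integers $R$, and let $F$ be a
function field in one variable over $K$. A {\it regular model} of $F$ is a regular
integral scheme, flat and projective over $R$, with function field $F$. A discrete
valuation of $F$ is {\it divisorial} if it is given by a codimension one point of a
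regular model.

\begin{fact}[{Resolution, \cite{Lip}, \cite[Theorem 9.2.26]{Liu}}]
\label{resolution}
Regular models exist. After blowing up closed points, the reduced inverse image of
any given divisor is a union of regular curves with normal crossings. If $\XX$ is a
regular model of $F$ and $L/F$ is finite, then some regular model of $L$ dominates
$\XX$.
\end{fact}

\begin{fact}[{Grothendieck, \cite[III, 2.5 and 3.1]{Gr}; see also \cite[\S1]{CTOP}}]
\label{brauer_zero}
The Brauer group of a regular model is zero.
\end{fact}

We shall also need the following well known lemma.

\begin{lemma}
\label{finite_field}
Let $k$ be a finite field, $u\in k^*$ and $m\geq1$. Then there is a monic
irreducible polynomial of degree $m$ over $k$ with constant term $u$.
\end{lemma}

\begin{proof}
Let $q=|k|$ and let $k'/k$ be the extension of degree $m$. The norm $k'^*\to k^*$ is
onto, so $1+q+\cdots+q^{m-1}$ elements of $k'$ have norm $u$. At most
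$q+\cdots+q^{m-1}$ elements lie in proper subextensions. Hence $k'=k(c)$ for some $c$
of norm $u$. Take the minimal polynomial of $-c$.
\end{proof}

\section{Cyclic algebras - complete two dimensional regular local rings}
\label{sec_cyclic}

In this section and the next, the notation is as follows:\\
$\bullet$ $A$ is a complete regular local ring of dimension $2$ with field of
fractions $E$,\\
$\bullet$ $\mm=(\pi,\delta)$ is its maximal ideal, and $k=A/\mm$ is finite,\\
$\bullet$ $n$ is prime to char$(k)$, and $e=\gcd(n,|k^*|)$,\\
$\bullet$ $\alpha\in H^2(E,\mu_n)$ is unramified at every height one prime other than
$(\pi)$ and $(\delta)$.

The field of fractions $\kappa(\pi)$ of $A/(\pi)$ is a local field with parameter
$\overline\delta$ and residue field $k$. By Hensel's lemma $A$ contains a primitive
$e^{\rm th}$ root of unity, which we fix. We call a character of $E$ {\it constant}
if it comes from $H^1_{\text{\'et}}(A,\Z/n\Z)=H^1(k,\Z/n\Z)$. For example, $\chi_v$
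is constant for $v\in A^*$. Since $\Br(A)=\Br(k)=0$, a class in $H^2(E,\mu_n)$ which
is unramified on $A$ is zero (\ref{purity}). In particular
\begin{equation}
\label{units}
(\psi,v)=0\quad\text{if $\psi$ is constant and $v\in A^*$.}
\end{equation}

\begin{lemma}[{cf.\ \cite[\S1]{Sa}}]
\label{structure}
$1)$ If $\alpha$ is unramified at $\delta$, then $\alpha=(\psi,\pi)$ with $\psi$
constant.\\
$2)$ In general $\alpha=(\psi_1,\pi)+(\psi_2,\delta)+s(\delta,\pi)_e$ with
$\psi_1,\psi_2$ constant and $s\in\Z$.
\end{lemma}

\begin{proof}
1) By (\ref{complex}), $\partial_\pi(\alpha)=\overline\psi$ for a constant character
$\psi$. Then $\alpha-(\psi,\pi)$ is unramified on $A$, hence zero.

2) By local class field theory, the quotient of $H^1(\kappa(\pi),\Z/n\Z)$ by the
unramified characters is ${\rm Hom}(k^*,\Z/n\Z)$, which has order $e$. The character
$\chi_{\overline\delta}$ is totally ramified of order $e$, so it generates this
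quotient. Thus $\partial_\pi(\alpha)=\overline\psi_1+s\chi_{\overline\delta}$ with
$\psi_1$ constant and $s\in\Z$. The class $\alpha-(\psi_1,\pi)-s(\delta,\pi)_e$ can
ramify only at $\delta$. Apply 1) to it, with $\pi$ and $\delta$ interchanged.
\end{proof}

\begin{prop}
\label{cyclic}
Let $\xi=w\pi^a\delta^b$ with $w\in A^*$ and $a,b$ coprime integers. If
$\partial_\pi(\alpha\cdot(-\xi))=0$, then $\alpha=(\chi,\xi)$ for some
$\chi\in H^1(E,\Z/n\Z)$.
\end{prop}

\begin{proof}
Choose $i,j\in\Z$ with $aj-bi=1$ and put $\sigma=\pi^i\delta^j$. The subgroup
$\Gamma$ of $E^*$ generated by $A^*$, $\xi$ and $\sigma$ contains $\pi$ and $\delta$.
Let $G$ be the group of classes
$$(\chi,\xi)+(\psi,\sigma),\qquad \chi\in H^1(E,\Z/n\Z),\quad \psi\text{ constant}.$$
By (\ref{units}), $G$ contains $(\psi,\gamma)$ for $\psi$ constant and
$\gamma\in\Gamma$. In particular it contains $(v,\gamma)_e$ for $v\in A^*$. It also
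contains $(\gamma,\xi)_e$ and $(\sigma,\sigma)_e=(-1,\sigma)_e$. By
bimultiplicativity and skew-symmetry, it contains $(\gamma,\gamma')_e$ for all
$\gamma,\gamma'\in\Gamma$. Hence $\alpha\in G$ by (\ref{structure}).

Write $\alpha=(\chi,\xi)+(\psi,\sigma)$ with $\psi$ constant. Since
$(\xi)\cdot(-\xi)=0$, formula (\ref{residues}) gives
$$
0=\partial_\pi(\alpha\cdot(-\xi))=\pm(\overline\psi,\overline{c}),\qquad
c=\pm\sigma^a\xi^{-i}=\pm w^{-i}\delta .
$$
The element $\overline c$ is a parameter of $\kappa(\pi)$. Taking one more residue,
we get $\psi=0$.
\end{proof}

\section{Splitting fields - complete two dimensional regular local rings}
\label{sec_split}

To the notation of \S\ref{sec_cyclic} we add:\\
$\bullet$ $\lambda=u\tau^m$, where $u\in A^*$, $m\geq1$ and $\tau=\pi^a\delta^b$ with
$a,b$ coprime integers,\\
$\bullet$ $N=rm$, where $r$ is a positive multiple of $n$,\\
$\bullet$ $I_i=\{c\in E\mid c^N\in\lambda^iA\}
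=\pi^{\lceil ia/r\rceil}\delta^{\lceil ib/r\rceil}A$ for $0<i<N$,\\
$\bullet$ $f(x)=x^N+c_1x^{N-1}+\cdots+c_{N-1}x+\lambda$, with $c_i\in I_i$.

By an {\it extension of} $A$ we mean a complete regular local ring $B\supseteq A$ of
dimension $2$, with finite residue field, whose maximal ideal $\mm_B$ contains $\mm$.
We denote its field of fractions by $M$. We say that a polynomial in $E[x]$
{\it splits $\alpha$ over $A$} if $\alpha\otimes M=0$ for every extension $B$ of $A$
such that the polynomial has a root in $M$.

By (\ref{finite_field}), we may fix a polynomial
$h(T)=T^m+h_1T^{m-1}+\cdots+h_m\in A[T]$ which is irreducible modulo $\mm$ and has
$h_m=u$. Define $d_1,\dots,d_{N-1}$ by
\begin{equation}
\label{model}
\tau^m h(x^r/\tau)=x^N+d_1x^{N-1}+\cdots+d_{N-1}x+\lambda .
\end{equation}
Thus $d_{rj}=h_j\tau^j$, and $d_i=0$ if $r$ does not divide $i$. In particular
$d_i\in I_i$.

\begin{lemma}
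\label{roots}
Let $B$ be an extension of $A$, let $\theta\in M$ be a root of $f$ and put
$y=\theta^r/\tau$. Then $y\in B^*$. If moreover $c_i\equiv d_i$ modulo $\mm I_i$ for
all $i$, then $h(y)\in\mm_B$.
\end{lemma}

\begin{proof}
Let $\rho$ be an $r^{\rm th}$ root of $\tau$ in an algebraic closure of $M$, and let
$B'$ be the integral closure of $B$ in $M(\rho)$. For $c\in I_i$ we have
$(c\rho^{-i})^N=u^ic^N/\lambda^i\in A$, so $\rho^{-i}I_i\subseteq B'$. Hence
$$
\rho^{-N}f(\rho x)=x^N+c_1\rho^{-1}x^{N-1}+\cdots+c_{N-1}\rho^{-(N-1)}x+u
$$
is a monic polynomial over $B'$ whose constant term is a unit. Its root $\theta/\rho$
is therefore a unit of $B'$. Since $B$ is normal, $y=(\theta/\rho)^r$ lies in
$B'^*\cap M=B^*$.

If the congruences hold, then by (\ref{model}) the displayed polynomial is congruent
to $h(x^r)$ modulo $\mm B'$. Thus $h(y)\in\mm B'\cap B$. This ideal is contained in
$\mm_B$, because $B'$ is integral over $B$.
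\end{proof}

\begin{prop}
\label{smooth_point}
If $\tau=\pi$ and $\alpha$ is unramified at $\delta$, then $f$ splits $\alpha$ over
$A$.
\end{prop}

\begin{proof}
By (\ref{structure}), $\alpha=(\psi,\pi)$ with $\psi$ constant. Let $B$, $\theta$ and
$y$ be as in (\ref{roots}). Since $\pi=\theta^r/y$ and $n$ divides $r$, we have
$\alpha\otimes M=-(\psi,y)$. This is zero by (\ref{units}), applied to $B$.
\end{proof}

\begin{prop}
\label{node}
If $\partial_\pi(\alpha\cdot(\lambda))=0$ and $c_i\equiv d_i$ modulo $\mm I_i$ for
all $i$, then $f$ splits $\alpha$ over $A$.
\end{prop}

\begin{proof}
Let $B$, $\theta$ and $y$ be as in (\ref{roots}), so that $y\in B^*$ and
$h(y)\in\mm_B$. The reduction of $h$ is separable. By Hensel's lemma, $h$ has a root
$z\in B$ with $z/y\in1+\mm_B\subseteq B^{*n}$. Therefore
$$z\tau=(z/y)\,\theta^r\in M^{*n}.$$

Since $h$ is irreducible modulo $\mm$, the ring $A[z]\simeq A[T]/(h)$ is a complete
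regular local ring with maximal ideal $(\pi,\delta)$ and finite residue field, and
$z$ is a unit in it. Let $E'=E(z)\subseteq M$. Then
$N_{E'/E}(-z\tau)=h(0)\tau^m=\lambda$. As $\pi$ stays prime in $A[z]$, the projection
formula gives
$$
\cores\big(\partial_\pi((\alpha\otimes E')\cdot(-z\tau))\big)
=\partial_\pi(\alpha\cdot(\lambda))=0 \in \Br(\kappa(\pi)).
$$
By (\ref{cores}), $\partial_\pi((\alpha\otimes E')\cdot(-z\tau))=0$. Now
(\ref{cyclic}), applied to $A[z]$ and $\xi=z\tau$, shows that
$\alpha\otimes E'=(\chi,z\tau)$ for some $\chi$. Since $z\tau\in M^{*n}$, we get
$\alpha\otimes M=0$.
\end{proof}

\section{Splitting fields - function fields of curves}
\label{sec_models}

From now on we work with the following data:\\
$\bullet$ $K$ is a nonarchimedean local field, with ring of integers $R$ and
parameter $t$,\\
$\bullet$ $F$ is a function field in one variable over $K$,\\
$\bullet$ $\alpha\in H^2(F,\mu_n)$, with $n$ invertible in $R$,\\
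$\bullet$ $\XX$ is a regular model of $F$, with reduced special fibre $X_0$.

Every closed point $P$ of $\XX$ lies on $X_0$. The completion $\hat A_P$ of
$\OO_{\XX,P}$ is regular of dimension $2$ with finite residue field. Let $F_P$ be its
field of fractions. An integral curve $Z$ on $\XX$ is either a component of $X_0$, in
which case its function field $\kappa(Z)$ is a global field, or it is finite over
$R$. In the second case $Z$ is the spectrum of a complete local domain, since $R$ is
complete. In particular it has just one closed point.

\begin{lemma}
\label{hasse}
If $\alpha\otimes F_P=0$ for every closed point $P$ of $\XX$, then $\alpha=0$.
\end{lemma}

\begin{proof}
By (\ref{purity}) and (\ref{brauer_zero}), it suffices to show that
$\partial_Z(\alpha)=0$ for every integral curve $Z$ on $\XX$. Let $P\in Z$ be a closed
point such that $\hat\OO_{Z,P}$ is a domain. A local equation of $Z$ at $P$ then stays
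prime in $\hat A_P$. Since $\alpha\otimes F_P=0$, the character $\partial_Z(\alpha)$
vanishes over the field of fractions of $\hat\OO_{Z,P}$.

If $Z$ is finite over $R$, this applies to its closed point, and the field in question
is $\kappa(Z)$ itself. If $Z\subseteq X_0$, it applies to every regular closed point
of $Z$. So $\partial_Z(\alpha)$ vanishes at almost all places of $\kappa(Z)$, and it
is zero by (\ref{cheb}).
\end{proof}

\begin{prop}
\label{constant_term}
Let $D$ be a central simple $F$-algebra with class $\alpha$. Let $f\in F[x]$ be monic
with $f(0)\neq0$. If $f$ splits $\alpha\otimes F_P$ over $\hat A_P$ for every closed
point $P$ of $\XX$, then $f(0)\in\Nrd(D^*)$.
\end{prop}

\begin{proof}
Let $g$ be a monic irreducible factor of $f$, let $\theta$ be a root of $g$, and put
$L=F(\theta)$. Then $g(0)=N_{L/F}(-\theta)$. By (\ref{norms}), it suffices to show
that $\alpha\otimes L=0$ for every such $g$.

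Let $\YY$ be a regular model of $L$ dominating $\XX$ (\ref{resolution}). Let $Q$ be a
closed point of $\YY$, let $P$ be its image in $\XX$, and put $B=\hat\OO_{\YY,Q}$. We
check that the local homomorphism $\hat A_P\to B$ is injective. Its kernel
$\mathfrak p$ is a prime ideal with $\mathfrak p\cap\OO_{\XX,P}=0$; in particular
$t\notin\mathfrak p$. If $\mathfrak p\ne0$, then $\hat A_P/(\mathfrak p,t)$ has
dimension zero and is thus finite, so $\hat A_P/\mathfrak p$ is a finite $R$-module.
This is impossible, since it contains $\OO_{\XX,P}$ and $F$ is transcendental over
$K$.

Thus $B$ is an extension of $\hat A_P$, and its field of fractions $L_Q$ contains the
root $\theta$ of $f$. By hypothesis $\alpha\otimes L_Q=0$. This holds for every $Q$,
so $\alpha\otimes L=0$ by (\ref{hasse}), applied to $\YY$.
\end{proof}

\section{Choice of the polynomial $f$}
\label{sec_choice}

Let $F$, $\alpha$ and $\XX$ be as in \S\ref{sec_models}, and let $\lambda\in F^*$. In
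this section:\\
$\bullet$ $\Sigma$ is the union of $X_0$, the ramification locus of $\alpha$ and the
support of ${\rm div}(\lambda)$,\\
$\bullet$ $\Sigma$ is assumed to be a union of regular curves with normal crossings,\\
$\bullet$ $\PP$ is the finite set of points at which two components of $\Sigma$ meet.

At each closed point $P$ we choose generators $\pi,\delta$ of the maximal ideal of
$\OO_{\XX,P}$ such that $\pi$ defines a component of $X_0$, and such that $\Sigma$ is
defined by $\pi\delta$ if $P\in\PP$ and by $\pi$ if $P\notin\PP$. By (\ref{purity}),
$\alpha$ comes from $\Br(\XX\setminus\Sigma)$. Hence, on $\hat A_P$, the class
$\alpha\otimes F_P$ can ramify only at $\pi$ and $\delta$, and only at $\pi$ if
$P\notin\PP$.

\begin{lemma}
\label{affine}
There is an affine open subset $U$ of $\XX$ containing $\PP$ such that
$\alpha\otimes F_P=0$ for every closed point $P$ of $\XX$ outside $U$.
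\end{lemma}

\begin{proof}
Let $C$ be a component of $X_0$. By (\ref{cheb}), there is a closed point
$P_C\in C\setminus\PP$ such that $\partial_C(\alpha)$ vanishes over the completion of
$\kappa(C)$ at $P_C$. Then $\alpha\otimes F_{P_C}$ is unramified on $\hat A_{P_C}$,
hence zero.

Let $H_C$ be the integral curve on $\XX$ defined at $P_C$ by $\delta$. It is not
contained in $X_0$, so $P_C$ is its only closed point. The divisor $H=\sum_C H_C$ has
positive degree on each component of $X_0$. It is therefore ample on the special
fibre, and hence on $\XX$ (\cite[Proposition 7.5.5, Corollary 5.3.24]{Liu}). So
$U=\XX\setminus H$ is affine, and the closed points of $\XX$ which it omits are the
points $P_C$.
\end{proof}

\begin{prop}
\label{choice}
Suppose that $\nu_C(\lambda)>0$ and $\partial_C(\alpha\cdot(\lambda))=0$ for every
component $C$ of $X_0$. Then there is a monic $f\in F[x]$ with $f(0)=\lambda$ which
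splits $\alpha\otimes F_P$ over $\hat A_P$ for every closed point $P$ of $\XX$.
\end{prop}

\begin{proof}
Put $N=n\prod_C\nu_C(\lambda)$. Let $P$ be a closed point. Then $\lambda$ is a unit
at $P$ times a monomial in $\pi$ and $\delta$, in which the exponent of $\pi$ is one
of the positive integers $\nu_C(\lambda)$. Let $m$ be the greatest common divisor of
the two exponents. Then $nm$ divides $N$, and $\lambda=u\tau^m$ as in
\S\ref{sec_split}, with $A=\hat A_P$. If $P\notin\PP$, then $\tau=\pi$. We write
$I_{i,P}$ and $d_{i,P}$ for the modules $I_i$ and the elements $d_i$ of
\S\ref{sec_split}.

For $0<i<N$, consider the invertible sheaf
$$
\II_i=\OO_\XX\Big(-\sum_Z\Big\lceil \frac{i\,\nu_Z(\lambda)}{N}\Big\rceil Z\Big)
\subseteq F,
$$
where $Z$ runs over the integral curves on $\XX$. Its completed stalk at $P$ is
$I_{i,P}$, so its fibre at $P$ is $I_{i,P}/\mm_PI_{i,P}$. Let $U$ be as in
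(\ref{affine}). Since $U$ is affine and contains $\PP$, the Chinese remainder theorem
shows that
$$
H^0(U,\II_i)\longrightarrow\prod_{P\in\PP}I_{i,P}/\mm_PI_{i,P}
$$
is onto. Choose $c_i\in H^0(U,\II_i)$ with image $(d_{i,P})_{P\in\PP}$, and put
$$f(x)=x^N+c_1x^{N-1}+\cdots+c_{N-1}x+\lambda .$$
Then $f$ splits $\alpha\otimes F_P$ over $\hat A_P$ by (\ref{node}) if $P\in\PP$, and
by (\ref{smooth_point}) if $P\in U\setminus\PP$. If $P\notin U$, there is nothing to
prove, since $\alpha\otimes F_P=0$.
\end{proof}

\section{The main theorem}
\label{sec_main}

\begin{theorem}
\label{main}
Let $F$ be a function field in one variable over a nonarchimedean local field $K$ of
residue characteristic $p$. Let $\alpha\in H^2(F,\mu_n)$ be the class of a central
simple $F$-algebra $D$ whose period $n$ is prime to $p$, and let $\lambda\in F^*$.
Suppose that $\partial_\nu(\alpha\cdot(\lambda))=0$ for every divisorial discrete
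valuation $\nu$ of $F$; this holds in particular if $\alpha\cdot(\lambda)=0$. Then
$\lambda\in\Nrd(D^*)$.
\end{theorem}

\begin{proof}
By (\ref{resolution}), there is a regular model $\XX$ of $F$ as in
\S\ref{sec_choice}. For $j\geq0$, the constant $t^{j\deg D}=\Nrd(t^j)$ is a reduced
norm. It is also an $n^{\rm th}$ power, and its divisor is supported on $X_0$. So we
may multiply $\lambda$ by it, and this changes neither $\alpha\cdot(\lambda)$ nor
$\Sigma$. Taking $j$ large, we may assume that $\nu_C(\lambda)>0$ for every component
$C$ of $X_0$. Let $f$ be the polynomial given by (\ref{choice}). By
(\ref{constant_term}), $\lambda=f(0)\in\Nrd(D^*)$.
\end{proof}

\begin{cor}
\label{main_cor}
Let $F$ and $D$ be as in (\ref{main}), and let $\lambda\in F^*$. If
$\lambda\in\Nrd((D\otimes F_\nu)^*)$ for every divisorial discrete valuation $\nu$ of
$F$, then $\lambda\in\Nrd(D^*)$.
\end{cor}

\begin{proof}
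By (\ref{norms}), $\alpha\cdot(\lambda)$ vanishes over each $F_\nu$. Hence its residue
at $\nu$ is zero, and (\ref{main}) applies.
\end{proof}

\begin{thebibliography}{CTOP}

\bibitem[CTOP]{CTOP} J.-L. Colliot-Th\'el\`ene, M. Ojanguren and R. Parimala,
{\it Quadratic forms over fraction fields of two-dimensional Henselian rings and
Brauer groups of related schemes}, in: Algebra, arithmetic and geometry (Mumbai,
2000), Tata Inst. Fund. Res., 2002, 185--217.

\bibitem[CTPS]{CTPS} J.-L. Colliot-Th\'el\`ene, R. Parimala and V. Suresh,
{\it Patching and local-global principles for homogeneous spaces over function fields
of $p$-adic curves}, Comment. Math. Helv. {\bf 87} (2012), 1011--1033.

\bibitem[FJ]{FJ} M. Fried and M. Jarden, {\it Field arithmetic}, 3rd ed., Springer,
2008.

\bibitem[GMS]{GMS} S. Garibaldi, A. Merkurjev and J.-P. Serre, {\it Cohomological
invariants in Galois cohomology}, Univ. Lecture Ser. {\bf 28}, Amer. Math. Soc., 2003.

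\bibitem[GP]{GP} P. Gille and R. Parimala, {\it Local-global principle for over
semiglobal fields}, arXiv:2406.17355.

\bibitem[GS]{GS} P. Gille and T. Szamuely, {\it Central simple algebras and Galois
cohomology}, 2nd ed., Cambridge Univ. Press, 2017.

\bibitem[Gr]{Gr} A. Grothendieck, {\it Le groupe de Brauer I, II, III}, in: Dix
expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 46--188.

\bibitem[HW]{HW} Y. Hu and Z. Wu, {\it On the Rost divisibility of henselian discrete
valuation fields of cohomological dimension 3}, arXiv:1904.03635.

\bibitem[Ka]{Ka} K. Kato, {\it A Hasse principle for two dimensional global fields},
J. reine angew. Math. {\bf 366} (1986), 142--181.

\bibitem[Lip]{Lip} J. Lipman, {\it Desingularization of two-dimensional schemes},
Ann. of Math. {\bf 107} (1978), 151--207.

\bibitem[Liu]{Liu} Q. Liu, {\it Algebraic geometry and arithmetic curves}, Oxford
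Univ. Press, 2002.

\bibitem[MS]{MS} A. S. Merkurjev and A. A. Suslin, {\it $K$-cohomology of
Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR
Ser. Mat. {\bf 46} (1982), 1011--1046.

\bibitem[PPS]{PPS} R. Parimala, R. Preeti and V. Suresh, {\it Local-global principle
for reduced norms over function fields of $p$-adic curves}, Compos. Math. {\bf 154}
(2018), 410--458. Statement numbers refer to arXiv:1605.04728 (May 2016).

\bibitem[Re]{Re} I. Reiner, {\it Maximal orders}, Academic Press, 1975.

\bibitem[Sa]{Sa} D. J. Saltman, {\it Division algebras over $p$-adic curves},
J. Ramanujan Math. Soc. {\bf 12} (1997), 25--47; correction, ibid. {\bf 13} (1998),
125--129.

\bibitem[Se]{Se} J.-P. Serre, {\it Local fields}, Grad. Texts in Math. {\bf 67},
Springer, 1979.

\bibitem[Su]{Su} V. Suresh, {\it Local-global principle for groups of type $A_n$ over
semi global fields}, arXiv:2407.00726.

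\end{thebibliography}

\end{document}
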